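# How close is branching Brownian motion among mild obstacles to its mean?

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Pi$ be a Poisson process of intensity $\nu>0$ in $\mathbb R^d$, with law $\mathbb P$, and let $K=\bigcup_{x\in\Pi}\bar B(x,a)$. A binary branching Brownian motion (BBM) starts from one particle at the origin. It branches at rate $\beta_1$ in $K$ and at rate $\beta_2$ outside $K$, where $0\le\beta_1<\beta_2$. Let $P^\omega$ be its law in the environment $\omega$, let $N_t$ be its population, and let $m_t=E^\omega N_t$.

### Previous results

Let $c_*=c(d,\nu)=\lambda^\circ(\nu\omega_d/d)^{2/d}$, where $\omega_d$ is the volume of the unit ball and $\lambda^\circ$ is its principal Dirichlet eigenvalue for $-\frac12\Delta$. Using Sznitman's work [S1], Engländer [E] showed that $\mathbb P$-a.s.
$$\log m_t=\beta_2t-(c_*+o(1))\,t(\log t)^{-2/d}.\tag{1}$$
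The quantity $e^{-\beta_2t}m_t$ depends on the rates only through $\beta_2-\beta_1$, so (1) includes $\beta_1=0$.

Engländer proved the same expansion for $\log N_t$ in probability when $\beta_1>0$. The main theorem of Öz [Ö] proves it almost surely for $\beta_1\ge0$. Equivalently,
$$\log(N_t/m_t)=o\big(t(\log t)^{-2/d}\big)\quad\text{a.s.}\tag{2}$$

The later work I know of, such as Öz's paper on soft killing, treats other trapping rules at the same precision. The finer results of Sznitman, and of Ding–Xu and Ding–Fukushima–Sun–Xu on the lattice, concern a single particle, and so bear on $m_t$ rather than $N_t$. To my knowledge, (2) is the best known comparison of $N_t$ with $m_t$ in this model. This account of the literature is from memory.

### New results

Let $\bar\beta=\beta_1+(\beta_2-\beta_1)e^{-\nu\omega_da^d}$ be the spatial mean of the branching rate.

**Theorem.** *Let $d\ge1$. For $\mathbb P$-a.e. $\omega$, the following hold $P^\omega$-a.s.*

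**(A)** *For all parameter values and all large $t$,*
$$-C\,\frac{t\,(\log\log t)^2}{(\log t)^{2+4/d}}\le\log\frac{N_t}{m_t}\le3\log t .$$
*Moreover, there is a deterministic function $\lambda^*(t)\sim c_*(\log t)^{-2/d}$ such that*
$$\log N_t=(\beta_2-\lambda^*(t))\,t+O\Big(\frac{t\log\log t}{(\log t)^{1+2/d}}\Big).$$

**(B)** *If $\bar\beta>\beta_2/2$, then*
$$0<\inf_{t\ge0}\frac{N_t}{m_t}\le\sup_{t\ge0}\frac{N_t}{m_t}<\infty .$$

**(C)** *If $\beta_1<\beta_2/2$ and $\nu\ge\nu_0(d,a,\beta_1,\beta_2)$, then for every $\gamma<1$ we have $N_t/m_t\le e^{-t^\gamma}$ for all large $t$. Furthermore,*
$$\liminf_{t\to\infty}\frac{(\log t)^{2+4/d}}{t}\log\frac{N_t}{m_t}<0 .$$

Part (A) raises the exponent $2/d$ in (2) to $2+4/d$, and (C) shows that **this exponent is optimal**.

Part (B) reduces the error to $O(1)$. It applies whenever $\beta_1\ge\beta_2/2$. It also applies for $\beta_1=0$ if the traps cover less than half of space.

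Together, (B) and (C) exhibit a phase transition. In particular, $N_t\asymp m_t$ holds for every intensity if and only if $\beta_1\ge\beta_2/2$. I do not determine the exact phase boundary in $\nu$.

The only result about this model that the proof uses is (1). The other inputs are standard tools, and borrowed ideas are credited where they appear.

## 2. Preliminaries

Put $b=\beta_2$, $v=\beta_2-\beta_1$ and $V=v1_K$, so the branching rate is $\beta=b-V$. We use the following notation.

- $Z_t$ is the point measure of the particles, and $(\mathcal F_t)$ is the filtration of the BBM.
- $E_x$ is expectation for the BBM started at $x$ in a fixed environment.
- $\mathbf E_x$ is expectation for a Brownian motion $X$, with heat kernel $p_t$.
- $B_\ell=B(0,\ell)$, and $B$ is the closed ball of **volume one** centred at $0$.
- $\mathcal E(\phi)=\int(\frac12|\nabla\phi|^2+V\phi^2)$ is the form of $H=-\frac12\Delta+V$.
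- $\lambda(D)$ is the principal Dirichlet eigenvalue of $H$ in $D$, and $\lambda_\ell=\lambda(B_\ell)$.

The kernel $k_t$ of $e^{-tH}$ is symmetric and satisfies $e^{-vt}p_t\le k_t\le p_t$. Let $T_t$ be the operator with kernel $\hat k_t=e^{bt}k_t$. Set
$$u(t,x)=\mathbf E_xe^{-\int_0^tV(X_s)ds},\qquad m(t,x)=e^{bt}u(t,x).$$

The many-to-one formula says that the expected sum of a path functional $F$ over the particles at time $t$ equals $\mathbf E_x[e^{\int_0^t\beta(X_s)ds}F(X)]$. In particular, $E_xN_t=m(t,x)$. The many-to-two formula is
$$E_x\langle Z_t,f\rangle^2=T_t(f^2)(x)+2\int_0^tT_s\big[\beta\,(T_{t-s}f)^2\big](x)\,ds.\tag{3}$$
Clearly
$$e^{-vs}u(t,x)\le u(t+s,x)\le u(t,x).\tag{4}$$
Hence $m_t\le m_{t+s}\le e^{bs}m_t$. Since $N_t$ is nondecreasing, it suffices to estimate $N_t/m_t$ at integer times.

We often use the bound $\mathbf P_0(\sup_{r\le s}|X_r|\ge L)\le Ce^{-cL^2/s}$. The constants in Lemmas 1–4 do not depend on $\omega$ or $\nu$.

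**Lemma 1.** *For $s\ge1$ and $r>0$,*
$$k_s(y,z)\le(1+r)^{d/2}e^{v(1+r)+|x-y|^2/2r}\,k_{s+r}(x,z).\tag{5}$$
*For each $\kappa>\sqrt{2v}$ and all $t\ge0$,*
$$u(t,y)\le C_\kappa e^{\kappa|x-y|}u(t,x).\tag{6}$$

*Proof.* Since $|x-z|^2/(1+r)\le|x-y|^2/r+|y-z|^2$,
$$p_1(y-z)\le(1+r)^{d/2}e^{|x-y|^2/2r}p_{1+r}(x-z).\tag{7}$$
The semigroup property now gives (5). For (6), integrate (5) over $z$ with $s=t+1$ and $r=|x-y|/\sqrt{2v}$, and use (4). ∎

**Lemma 2.** *If $\ell\ge1$, $t\ge3\ell$ and $x,y\in B_\ell$, then*
$$k_t(x,y)\ge e^{-C\ell-t\lambda_\ell},\qquad u(t,x)\ge e^{-C\ell-t\lambda_\ell}.\tag{8}$$
*Put $\Lambda=\Lambda_t=\lambda_{t\log t}$. For large $t$, $r\le t$ and $|x|\le\frac12t\log t$,*
$$u(r,x)\le t^Ce^{-\Lambda r}.\tag{9}$$

*Proof.* Testing against the principal eigenfunction gives $e^{-s\lambda_\ell}\le|B_\ell|\sup_{B_\ell\times B_\ell}k_s$. Take $s=t-2\ell$ and apply (5) with $r=\ell$ in each variable. This proves the first bound in (8), and integration gives the second.

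Since $\Lambda\le C$, (9) is trivial for $r\le1$. For $r\ge1$, paths staying in $B_{t\log t}$ contribute at most $\|p_1\|_2e^{-\Lambda(r-1)}|B_{t\log t}|^{1/2}$. The other paths contribute at most $Ce^{-ct\log^2t}$. ∎

Comparing (1) with (9), and with (8) at $t=\ell(\log\ell)^3$, gives
$$\lambda_\ell\sim c_*(\log\ell)^{-2/d}\qquad\mathbb P\text{-a.s.}\tag{10}$$
In particular, $\Lambda\le b/2$ for large $t$.

Insert (9) into the semigroup identity and into (3). Positions outside $B_{(t\log t)/2}$ contribute at most $e^{Ct-ct\log^2t}$, which is negligible. We obtain, for large $t$, $x\in B$ and $r+r'\le t$,
$$m(r+r',x)\le t^Ce^{(b-\Lambda)r'}m(r,x),\qquad E_xN_r^2\le t^Ce^{2(b-\Lambda)r}.\tag{11}$$

## 3. A slowing-down inequality

Define
$$J(r,y)=\int_B\int_{y+B}k_r(x,x')\,dx'dx,\qquad 
S(r,y)=\int_B\mathbf E_x\Big[e^{-\int_0^rV(X_s+sy/r)ds};\,X_r\in B\Big]dx.$$
By the Cameron–Martin formula,
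$$J(r,y)=S(r,y)\exp\big(-|y|^2/2r+O(|y|/r)\big).\tag{12}$$

**Lemma 3.** *For all $\theta\ge1$, $r>0$ and $y\in\mathbb R^d$, we have $S(\theta r,y)\ge S(r,y)^\theta$.*

The proof uses Nelson's current and osmotic velocities, familiar from Schrödinger bridges. The inequality is a finite-time relative of the frequency monotonicity of periodic-parabolic eigenvalues due to Liu, Lou, Peng and Zhou.

*Proof.* By mollification and bounded convergence, we may assume that $V$ is smooth with bounded derivatives. Put $V_s(x)=V(x+sy/r)$. Choose a smooth $\psi\ge0$ that vanishes exactly on $B$ and equals $|x|$ for large $|x|$. Let $\varphi=e^{-n\psi}$. On $[0,r]$ solve
$$\begin{aligned}
\partial_sF&=\tfrac12\Delta F-V_sF,&F_0&=\varphi,\\
-\partial_sG&=\tfrac12\Delta G-V_sG,&G_r&=\varphi,\\
-\partial_sW&=\theta(\tfrac12\Delta W-V_sW),&W_r&=\varphi^\theta.
\end{aligned}$$
By the Feynman–Kac formula, $F$ and $G$ are bounded above and below by multiples of $\varphi$, and $W$ by multiples of $\varphi^\theta$. Their derivatives obey the same upper bounds. This justifies the differentiations and integrations by parts below.

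The number $z=\int F_sG_s$ does not depend on $s$. Put
$$\rho=FG/z,\qquad j=\tfrac12\nabla\log(G/F),\qquad o=\tfrac12\nabla\log\rho,\qquad w=\log W.$$
Then $\partial_s\rho=-\nabla\cdot(\rho j)$ and $\nabla\log G=j+o$. Consequently,
$$\begin{aligned}
\frac d{ds}\int\rho w&=\int\rho\Big[(j+\theta o)\cdot\nabla w-\frac\theta2|\nabla w|^2+\theta V_s\Big]
\le\int\rho\Big[\frac{|j+\theta o|^2}{2\theta}+\theta V_s\Big],\\
\frac d{ds}\int\rho\log G&=\int\rho\Big[\frac{|j+o|^2}2+V_s\Big],\\
\frac d{ds}\int\rho\log\rho&=2\int\rho\,j\cdot o.
\end{aligned}$$
Thus $\Phi(s)=\int\rho\,(w-\theta\log G+\frac{\theta-1}2\log\rho)$ satisfies
$$\Phi'(s)\le-\tfrac12(\theta-\theta^{-1})\int\rho|j|^2\le0.$$
Substitute $G_0=z\rho_0/\varphi$ and $W_r=G_r^\theta$ into $\Phi(0)\ge\Phi(r)$. With Jensen's inequality, this gives
$$\log\int\varphi^\theta W_0\ \ge\ \int\rho_0\log\frac{\varphi^\theta W_0}{\rho_0}\ \ge\ \theta\log z+\frac{\theta-1}2\int(\rho_0\log\rho_0+\rho_r\log\rho_r).$$

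Let $n\to\infty$. Then $z\downarrow S(r,y)>0$ and $\int\varphi^\theta W_0\to S(\theta r,y)$. The densities $\rho_0,\rho_r$ are bounded by $e^{-\psi}/S(r,y)$ and converge pointwise to probability densities on $B$. By dominated convergence their entropy integrals converge. The limits are nonnegative because $|B|=1$. ∎

**Lemma 4.** *For $r\ge1$, $0\le r'\le r$ and every $x$,*
$$u(r,x)\le C\exp\Big(r'\,\frac{d\log r-\log u(r,x)}r\Big)\,u(r+r',x).$$

*Proof.* Translate so that $x=0$, and put $\theta=1+r'/r\le2$. We have $\int J(r,y)dy=\int_Bu(r,\cdot)$. This is at least $e^{-vr}$, and by (6) it is comparable to $u(r,0)$.

For a large constant $L$, the Gaussian tail bound shows that $\{|y|\le Lr\}$ carries at least half of this integral. On that set, (12) and Lemma 3 give $J(\theta r,y)\ge cJ(r,y)^\theta$. Integrating and using Jensen's inequality, we get
$$u(\theta r,0)\ge c\,r^{-d(\theta-1)}u(r,0)^\theta.$$
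This is the claim. ∎

## 4. Concentration of the principal eigenvalue

**Lemma 5.** *Let $F_R(x)=\mathbb P(\lambda(B_R)\le x)$. There is a constant $C$, independent of $R$, such that for all $x\ge0$ and integers $n\ge2$,*
$$F_R\big((1+C/n)x\big)\ge F_R(x)^{1-1/n}.$$

*Proof.* **Thinning.** Write $\Pi$ as the union of independent Poisson processes $\Pi_1,\dots,\Pi_n$ of intensity $\nu/n$. Let $f_i$ be the indicator that $\lambda(B_R)\le x$ in the configuration $\Pi\setminus\Pi_i$. Removing traps lowers the eigenvalue, so $F_R(x)\le\mathbb E\prod_if_i$.

The Loomis–Whitney inequality for product probability spaces [F] states that $\mathbb E\prod_if_i\le\prod_i\|f_i\|_{n-1}$ when each $f_i\ge0$ does not depend on coordinate $i$. Hence a Poisson process $\Pi'$ of intensity $(1-1/n)\nu$ satisfies $\lambda(B_R)\le x$ with probability at least $F_R(x)^{1-1/n}$. This is a Poisson form of a known inequality for monotone percolation events.

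**Rescaling.** Put $\alpha=(1-1/n)^{1/d}$, so that $\alpha\Pi'$ has intensity $\nu$. Let $K'_r$ be the union of the balls of radius $r$ around the points of $\Pi'$.

Take $\phi\in C_c^\infty(B_R)$ with $\|\phi\|_2=1$. The function $\phi(\cdot/\alpha)$ is supported in $B_R$, and its Rayleigh quotient in the environment $\alpha\Pi'$ is
$$\frac1{2\alpha^2}\int|\nabla\phi|^2+v\int_{K'_{a/\alpha}}\phi^2.$$
It therefore suffices to prove
$$\int_{K'_{a/\alpha}\setminus K'_a}\phi^2\le\frac Cn\Big(\int_{K'_a}\phi^2+\int|\nabla\phi|^2\Big).\tag{13}$$

Consider a ray from a point of $\Pi'$. Stop it when it leaves that point's Voronoi cell or reaches length $a/\alpha\le2a$. If its length $L$ exceeds $a$, then along the ray
$$\int_a^L\phi^2\le\frac Cn\sup_{[a/2,L]}\phi^2\le\frac Cn\Big(\int_{a/2}^a\phi^2+\int_{a/2}^L|\phi'|^2\Big).$$
The polar Jacobian is bounded above and below on $[a/2,2a]$. Integrating over directions and summing over the convex Voronoi cells proves (13). ∎

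Set
$$\varepsilon_t=\frac{\log\log t}{(\log t)^{1+2/d}}.$$

**Lemma 6.** *There is a deterministic $\lambda^*(t)\sim c_*(\log t)^{-2/d}$ such that, $\mathbb P$-a.s. for large $t$,*
$$|\lambda_\ell-\lambda^*(t)|\le C\varepsilon_t\qquad\text{for all }\ell\in[t(\log t)^{-6},\,t\log t].$$

*Proof.* Let $T=2^i$, and put
$$R=(\log T)^2,\qquad \ell_\pm=T(\log T)^{\pm7},\qquad \pi=T^{-d}(\log T)^{-7d-2}.$$
For $t\in[T,2T)$, define $\lambda^*(t)=x^*=\inf\{x:F_R(x)\ge\pi\}$.

**Lower bound.** Choose $\chi\in C_c^\infty(B_{R/2})$ with $\|\chi\|_2=1$ and $\|\nabla\chi\|_2\le C/R$. The localization identity
$$\int\mathcal E(\chi(\cdot-z)\phi)\,dz=\mathcal E(\phi)+\tfrac12\|\nabla\chi\|_2^2\|\phi\|_2^2$$
implies
$$\lambda_{\ell_+}\ge\min_{z\in\mathbb Z^d,\ |z|\le2\ell_+}\lambda(B(z,R))-CR^{-2}.$$
Since $\mathbb P(\lambda(B_R)<x^*)\le\pi$, the minimum is at least $x^*$ except with probability $O(i^{-2})$.

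**Upper bound.** Apply Lemma 5 with $n=\lfloor\log T/(20\log\log T)\rfloor$. It gives $F_R((1+C/n)x^*)\ge\pi(\log T)^{20d}$.

The ball $B_{\ell_-}$ contains $cT^d(\log T)^{-9d}$ balls of radius $R$ at mutual distances greater than $2a$. Their eigenvalues are independent. Thus $\lambda_{\ell_-}\le(1+C/n)x^*$ except with probability $e^{-c(\log T)^2}$.

By Borel–Cantelli, eventually
$$x^*-C(\log T)^{-4}\le\lambda_{\ell_+}\le\lambda_{\ell_-}\le(1+C/n)x^*.$$
Together with (10), this proves both assertions. ∎

## 5. Proof of (A)

**Lemma 7.** *There is $c_0>0$ such that, almost surely, $Z_n(B)\ge e^{c_0n}$ for all large integers $n$.*

*Proof.* Work under the joint law of the environment and the BBM; Fubini's theorem then gives the quenched statement.

Choose a line of descent by fair coin tosses. Its path $X$ is a Brownian motion independent of $\Pi$. Given $X$ and $\Pi$, its splitting times form a Poisson process of rate $\beta(X_s)$. Moreover,
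$$|\operatorname{Cov}(\beta(X_s),\beta(X_{s'}))|\le b^2\,\mathbf P(|X_s-X_{s'}|\le2a)\le C|s-s'|^{-1/2}.$$
So the number $g_t$ of splits by time $t\ge1$ has mean $\bar\beta t$ and variance $O(t^{3/2})$. Chebyshev's inequality along $t=j^3$, Borel–Cantelli and monotonicity give $g_t/t\to\bar\beta>0$ a.s.

The event $\{g_n\ge\bar\beta n/2,\ |X_n|<n^{2/3}\}$ therefore holds eventually. By conditional dominated convergence, its probability given the environment and the entire BBM tends to one a.s. A particle of generation $g$ lies on the chosen line with conditional probability $2^{-g}$. Hence eventually
$$Z_n(B_{n^{2/3}})\ge\tfrac12\,2^{\bar\beta n/2}.$$

Apply this at time $\lfloor n/2\rfloor$, and follow one line of descent from each of these particles. The lines end in $B$ at time $n$ independently, each with probability at least $e^{-Cn^{1/3}}$. Chebyshev's inequality and Borel–Cantelli finish the proof. ∎

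As in [E] and [Ö], we now grow the population in stages. Fix a typical environment and a large integer $t$. Write $\varepsilon=\varepsilon_t$ and $\Lambda=\Lambda_t$.

For $t\varepsilon\le r\le t$, use (8) with $\ell=\varepsilon r\ge t(\log t)^{-6}$, together with Lemma 6 and (11). There is a constant $C_1\ge b$ such that, for all $x\in B$,
$$E_xN_r\ge E_xZ_r(B)\ge2e^{(b-\Lambda-C_1\varepsilon)r},\qquad E_xN_r^2\le e^{2(b-\Lambda)r+C_1\varepsilon r}.\tag{14}$$
Chebyshev's inequality gives the following consequence.

> $(*)$ Start with at least $e^{4C_1\varepsilon r}$ particles, all in $B$. Then each of $Z_r(B)$ and $N_r$ is at least half its mean, except with probability at most $e^{-C_1\varepsilon r}\le t^{-2}$.

Set
$$r_1=8C_1t\varepsilon/b,\qquad r_0=\lceil4C_1\varepsilon r_1/c_0\rceil,\qquad r_2=t-r_0-r_1.$$
Condition on $\mathcal F_{r_0}$, on the event $\{Z_{r_0}(B)\ge e^{c_0r_0}\}$. Apply $(*)$ with $r=r_1$. Except with probability $t^{-2}$,
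$$Z_{r_0+r_1}(B)\ge e^{(b-\Lambda)r_1}\ge e^{4C_1\varepsilon t}.$$
Apply $(*)$ again with $r=r_2$, and use (6) and (11). Except with a further probability $t^{-2}$,
$$N_t\ge c\,e^{(b-\Lambda)r_1}m(r_2,0)\ge t^{-C}e^{-br_0}m_t.$$
Since $r_0\asymp t\varepsilon^2$, Lemma 7 and Borel–Cantelli prove the lower bound in (A).

Markov's inequality and Borel–Cantelli give $N_t\le t^2m_t$ for all large integers $t$, which proves the upper bound.

Finally, (9), (14) and Lemma 6 give $\log m_t=(b-\lambda^*(t))t+O(t\varepsilon_t)$. This proves the last assertion of (A). ∎

## 6. Proof of (B)

Put $\bar v=\mathbb EV(0)=b-\bar\beta$. The hypothesis is $2\bar v<b$. Choose $\theta\in(1,2)$ with $(1+\theta)\bar v<b$.

**Step 1: averaging the environment.** For each fixed $L$, we claim that $\mathbb P$-a.s., as $r\to\infty$ through the integers,
$$\inf_{|y|\le Lr}S(r,y)\ge e^{-(\bar v+o(1))r}.\tag{15}$$

Write $p_{\sqrt r}*V(z)$ as a sum of integrals over unit cubes. These fall into finitely many classes, each consisting of independent variables. The Gaussian weights of the cubes sum to one and are at most $Cr^{-d/4}$. Hoeffding's inequality gives, for each $\epsilon>0$,
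$$\mathbb P\big(p_{\sqrt r}*V(z)>\bar v+\epsilon\big)\le Ce^{-cr^{d/4}}.$$
The volume of the set of such $z$ in $B_{r^2}$ therefore has summable expectation, and so tends to zero a.s. Convolving once more, we get
$$p_\sigma*V(z)\le\bar v+o(1)\quad\text{uniformly for }2\sqrt r\le\sigma\le r,\ |z|\le(L+1)r.$$

In the definition of $S(r,y)$, condition on both endpoints and apply Jensen's inequality. The Brownian bridge at time $s$ is Gaussian with variance $s(r-s)/r$. This variance lies in $[2\sqrt r,r]$ outside a set of times of length $o(r)$. Since $\int_B\int_Bp_r\ge cr^{-d/2}$, (15) follows.

**Step 2: a bound uniform in the final time.** For integers $r\ge1$, define
$$h_r(y)=\sup_{t\ge r}\frac{m(t-r,y)}{m_t},\qquad g_r(y)=\sup_{x\in B}\hat k_r(x,y).$$
We claim that
$$\sum_{r\ge1}\int h_r(y)\,g_r(y)^{1/\theta}\,dy<\infty.\tag{16}$$

By (4) and (6), $h_r(y)\le Ce^{\kappa|y|}$. Also $g_r(y)\le Ce^{br-|y|^2/4r}$. So every term is finite, and for a large constant $L$ the region $|y|>Lr$ contributes at most $Ce^{-r}$.

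Now let $|y|\le Lr$ and $r'=r+2$. Applying (5) in both variables gives $g_r(y)\le Ce^{br}J(r',y)$. By (4) and (6),
$$u(t,0)\ge c\int_Bu(t-r+\theta r',x)\,dx\ge c\,J(\theta r',y)\,u(t-r,y).$$
Thus $h_r(y)\le Ce^{-br}/J(\theta r',y)$.

The Gaussian factors from (12) cancel in $J(r',y)^{1/\theta}/J(\theta r',y)$. Lemma 3 and (15) therefore give
$$\begin{aligned}
h_r(y)g_r(y)^{1/\theta}&\le Ce^{-(1-1/\theta)br}S(r',y)^{1/\theta-\theta}\\
&\le\exp\Big(-(1-1/\theta)\big[b-(1+\theta)\bar v-o(1)\big]r\Big).
\end{aligned}$$
The region $|y|\le Lr$ has volume $O(r^d)$, so (16) follows.

**Step 3: martingale increments.** Start the BBM with $n$ particles at arbitrary positions in $B$. For integers $0\le j<t$, put $M_j^t=\langle Z_j,m(t-j,\cdot)\rangle$. For $1\le j<t$,
$$M_j^t-M_{j-1}^t=\int m(t-j-1,y)\,\xi_j(y)\,dy,$$
where
$$\xi_j(y)=\langle Z_j,\hat k_1(\cdot,y)\rangle-\langle Z_{j-1},\hat k_2(\cdot,y)\rangle.$$
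Note that $\xi_j$ does not depend on $t$.

The first-moment formula gives $E|\xi_j(y)|\le2ng_{j+1}(y)$. Given $\mathcal F_{j-1}$, the variable $\xi_j(y)$ is a sum of independent centred terms, one for each particle. By (3), $E_x\langle Z_1,f\rangle^2\le C\|f\|_\infty T_1f(x)$ for $f\ge0$. Hence $E\xi_j(y)^2\le Cng_{j+1}(y)$.

Since $\min(x,\sqrt x)\le x^{1/\theta}$, these two bounds imply $E|\xi_j(y)|\le C(ng_{j+1}(y))^{1/\theta}$. By (16),
$$E\sup_{t\in\mathbb N}\frac{|M_{t-1}^t-M_0^t|}{m_t}\le\sum_{j\ge1}\int h_{j+1}(y)\,E|\xi_j(y)|\,dy\le C(\omega)\,n^{1/\theta}.\tag{17}$$

We have $N_{t-1}\le M_{t-1}^t\le e^bN_{t-1}$, and (6) gives $cn\le M_0^t/m_t\le Cn$. Taking $n=1$ in (17) proves $E^\omega\sup_tN_t/m_t<\infty$.

For general $n$, Markov's inequality and (17) show that $\inf_tN_t/m_t=0$ has probability at most $C(\omega)n^{1/\theta-1}$. Return to the original BBM and use the Markov property at time $j$, together with $m_{t+j}\le e^{bj}m_t$. This gives
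$$P^\omega\big(\inf_tN_t/m_t=0\big)\le P^\omega(Z_j(B)<n)+C(\omega)n^{1/\theta-1}.$$
Let $j\to\infty$, using Lemma 7, and then let $n\to\infty$. ∎

## 7. Proof of (C)

The hypothesis is $\beta_1<v$. Fix $q\in(\beta_1/v,1)$. Since $\beta_1-qb+q^2v=(1-q)(\beta_1-qv)<0$, we can fix $\kappa>\sqrt{2v}$ and $\epsilon>0$ such that
$$\beta_1+v\epsilon-qb+q^2\kappa^2/2<0.\tag{18}$$

**Proposition 8.** *There are constants $M,c,\nu_0>0$ such that, for $\nu\ge\nu_0$ and a.e. $\omega$, the following holds for all large integers $\ell$. If $\ell'>\ell$ and*
$$\mu:=\tfrac13(\lambda_\ell-\lambda_{\ell'})\ge(\log\ell)^{-7/2},\qquad t\ge M\ell'/\mu,$$
*then $E^\omega(N_t/m_t)^q\le2e^{-c\mu\ell}$.*

We show that the paths carrying the mean initially spend little time outside $K$. A fractional moment then shows that the actual population contains too few such paths. Controlling occupation times by lattice animals follows an idea of Sznitman [S2].

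In §§7.1–7.2, the constants $C,c,\alpha$ do not depend on $\nu$. The meaning of "large $\ell$" may depend on $\nu$ and $\omega$.

### 7.1. The environment

For $z\in\mathbb Z^d$, let $I_z=z+[0,1]^d$ and
$$D_z=\min\{i\ge0:I_{z+ie_1}\subset K\}.$$
Put $R=(\log\ell)^2$. Call $z$ *deep* if $\lambda(B(z,R))\le4c_*(\log\ell)^{-2/d}$, and define
$$w_z=D_z+(\log\ell)^4\,1_{\{z\text{ deep}\}}.$$
An *animal* is a finite subset of $\mathbb Z^d$ that contains $0$ and is connected for sup-norm adjacency.

**Lemma 9.** *There is $\zeta(\nu)$, tending to $0$ as $\nu\to\infty$, such that $\mathbb P$-a.s., for all large integers $\ell$ and all animals $\Gamma$,*
$$\sum_{z\in\Gamma}w_z\le\zeta(\nu)\max(|\Gamma|,\ell).$$

*Proof.* We begin with a standard greedy-animal bound, of the type used by Cox–Gandolfi–Griffin–Kesten and by Martin. Suppose sites are marked with probability at most $\pi$, independently within each residue class modulo $j\mathbb Z^d$. Then, except with probability $j^d2^{-\sqrt n}$, every animal of size at most $n$ contains at most
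$$Cj^d\big(n\pi^{1/d}+\sqrt n\big)\tag{19}$$
marked sites.

To see this, tour a spanning tree of the animal. The tour orders any $k\le n$ of its sites so that $\sum_{i=1}^k|z_i-z_{i-1}|_1\le2dn$, with $z_0=0$. There are at most $2^{dk}\binom{2dn+dk}{dk}\le(C_0n/k)^{dk}$ such sequences. Take $k=\lceil2C_0n\pi^{1/d}+\sqrt n\rceil$ and use a union bound in each residue class. If $k>n$, there is nothing to prove.

**The weights $D_z$.** Let $\pi_0=\mathbb P(I_0\not\subset K)<1$, which tends to $0$ as $\nu\to\infty$. Let $j_0=\lceil2a\rceil+2$. The marks $\{D_z\ge i\}$ satisfy the hypothesis above with $\pi=\pi_0^{i/j_0}$ and $j=i+j_0$.

By Borel–Cantelli, for large $n$ we have $D_z\le(\log n)^2$ whenever $|z|_\infty\le n$, and (19) holds for all $1\le i\le(\log n)^2$. Thus, for $|\Gamma|\le n$,
$$\sum_{z\in\Gamma}D_z\le Cn\sum_{i\ge1}(i+j_0)^d\pi_0^{i/(dj_0)}+o(n).$$
The series tends to $0$ as $\nu\to\infty$.

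**Deep sites.** Choose $\tau>0$ with $(2\tau)^{-2/d}>4$. The ball $B_{\ell^{2\tau}}$ contains at least $\ell^\tau$ balls of radius $R$ with independent eigenvalues. If $\mathbb P(0\text{ deep})>\ell^{-\tau}$, then $\lambda_{\ell^{2\tau}}\le4c_*(\log\ell)^{-2/d}$ with probability at least $1-1/e$. By (10), this is impossible for large $\ell$.

We may therefore apply (19) to deep sites, with $\pi=\ell^{-\tau}$ and $j=\lceil2R\rceil+j_0$. The failure probabilities are summable over all pairs $n\ge\ell$. The resulting contribution to $\sum_\Gamma w_z$ is at most
$$C(\log\ell)^{2d+4}\big(n\ell^{-\tau/d}+\sqrt n\big).$$
This is $o(n)$ as $\ell\to\infty$, uniformly in $n\ge\ell$. Take $n=\max(|\Gamma|,\ell)$. ∎

### 7.2. Proof of Proposition 8

Put $\delta=\lambda_{\ell'}+\mu$. Then $\delta+2\mu=\lambda_\ell$, which tends to zero, so we may assume it is at most $1$. For $M$ large, (8) and Lemma 4 give
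$$u(r,x)\le Ce^{\delta r'}u(r+r',x)\qquad(x\in B_\ell,\ r\ge t/2,\ 0\le r'\le r).\tag{20}$$
Indeed, the rate in Lemma 4 is at most $\lambda_{\ell'}+(C\ell'+d\log r)/r\le\delta$.

Let $s=\alpha\ell\le t/2$, where $\alpha$ is a small constant. Write $A_r=\int_0^r1_{K^c}(X_{r'})dr'$. For $0\le\sigma\le\mu$ and $r\le T$, define
$$U(T,r,x)=\mathbf E_x\exp\Big(-\int_0^TV(X_{r'})dr'+\sigma A_r\Big).$$
Let $\mathbf Q^\sigma_{T,r,x}$ be the probability measure obtained by normalizing this weight, and let $\mathbf Q^\sigma=\mathbf Q^\sigma_{t,s,0}$. Steps 1–3 show that, for $\nu$ large,
$$\mathbf Q^\sigma[A_s]\le\epsilon s/2\qquad\text{for all }\sigma\in[0,\mu].\tag{21}$$

**Step 1: the range of the path.** By (4) and (6), the density of $\mathbf Q^\sigma_{T,r,x}$ on paths up to time $r$ is at most $Ce^{(1+v)r+\kappa|X_r-x|}$. Its $L^2$ norm is therefore at most $Ce^{Cr}$. By Cauchy–Schwarz, for $\alpha$ small and $r\le s$,
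$$\mathbf Q^\sigma_{T,r,x}\Big(\sup_{r'\le r}|X_{r'}-x|\ge\ell/4\Big)\le Ce^{Cs-c\ell^2/s}\le Ce^{-\ell}.\tag{22}$$

Let $\Gamma$ be the animal of sites $z$ such that $X$ hits $I_z$ by time $s$. Then $|\Gamma|\le C(1+n_s)$, where $n_s$ counts successive displacements of size one up to time $s$. If $\tau_1$ is the time of the first such displacement, then for every $\lambda>0$,
$$\mathbf P(n_s\ge j)\le e^{\lambda s}(\mathbf Ee^{-\lambda\tau_1})^j.$$
Taking $\lambda$ large gives $\mathbf E_0e^{|\Gamma|}\le e^{C(1+s)}$. Cauchy–Schwarz and Jensen's inequality now yield
$$\mathbf Q^\sigma[|\Gamma|]\le2\log\mathbf Q^\sigma\big[e^{|\Gamma|/2}\big]\le C\ell.\tag{23}$$

**Step 2: reduction to a Green function.** Let $x,y\in I_z\subset B_{\ell/2}$ and $r+r'\le s$. We claim that
$$U(t-r-r',s-r-r',y)\le Ce^{\delta r'}U(t-r,s-r,x).\tag{24}$$
Write $T=t-r-r'$ and $j=s-r-r'$. Changing the time arguments of $U$ by at most $2$ changes it by a bounded factor. So the Markov property and (7) give
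$$U(T,j,y)\le C\,p_1*U(T,j,\cdot)(y)\le C\,p_2*U(T,j,\cdot)(x)\le C\,U(T,j,x).$$
Next, by (22) and (20),
$$U(T,j,x)\le2\,\mathbf E_x\Big[e^{-\int_0^jV+\sigma A_j}\,u(t-s,X_j);\,X_j\in B_\ell\Big]\le Ce^{\delta r'}U(T+r',j,x).$$
Since $U$ increases in its second argument, (24) follows.

Apply the strong Markov property at the hitting time of $I_z$ and use (24). This gives
$$\mathbf Q^\sigma\Big[\int_0^s1_{I_z}(X_r)dr\Big]\le C\,\mathbf Q^\sigma(z\in\Gamma)\,G_z,\tag{25}$$
where
$$G_z=\sup_{x\in I_z}\int_0^se^{(\delta+\mu)r}\int_{I_z}k_r(x,y)\,dy\,dr.$$

**Step 3: bounding $G_z$.** Times $r\le1$ contribute $O(1)$. For $r\ge1$, (5) lets us replace $k_r(x,y)$ by $C\int_{I_z}k_{r+1}(x',y)dx'$. Paths leaving $B_\ell$ then contribute at most $C(s+1)e^{s+1-c\ell^2/(s+1)}$, which is $O(1)$ for small $\alpha$.

Let $H_\ell$ be $H$ with Dirichlet conditions on $B_\ell$, and put $\mathcal E'(\phi)=\mathcal E(\phi)-(\delta+\mu)\|\phi\|_2^2$. On $C_c^\infty(B_\ell)$ we have $\mathcal E'(\phi)\ge\mu\|\phi\|_2^2$. Hence
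$$G_z\le C+C\big\langle1_{I_z},(H_\ell-\delta-\mu)^{-1}1_{I_z}\big\rangle
=C+C\sup_{0\ne\phi\in C_c^\infty(B_\ell)}\frac{(\int_{I_z}\phi)^2}{\mathcal E'(\phi)}.$$
In particular, $G_z\le C/\mu\le C(\log\ell)^4$.

Suppose that $z$ is not deep. Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C/R$, such that $\chi_1=1$ on $I_z$ and $\chi_1$ is supported in $B(z,R)$. Since $R^{-2}=o(\mu)$, the IMS localization formula gives
$$\mathcal E'(\chi_1\phi)+\mathcal E'(\chi_2\phi)\le\mathcal E'(\phi)+CR^{-2}\|\phi\|_2^2\le2\mathcal E'(\phi).$$
The second term on the left is nonnegative. The first is at least $\frac12\mathcal E(\chi_1\phi)$, because $\lambda(B(z,R))\ge2\lambda_\ell$ by (10).

Compare $f=\chi_1\phi$ at $x$ and at $x+D_ze_1$, and integrate over $x\in I_z$. This gives
$$\int_{I_z}\phi^2\le2\int_Kf^2+2D_z\int|\nabla f|^2\le C(1+D_z)\,\mathcal E(f)\le C(1+D_z)\,\mathcal E'(\phi).$$

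Thus $G_z\le Cw_z$ whenever $D_z\ge1$, whether or not $z$ is deep. Cubes with $D_z=0$ lie in $K$ and do not contribute to $A_s$. Summing (25), and using (22), Lemma 9 and (23), we get
$$\mathbf Q^\sigma[A_s]\le C\,\mathbf Q^\sigma\Big[\sum_{z\in\Gamma}w_z\Big]+Cse^{-\ell}\le C\zeta(\nu)\ell+o(1).$$
Choosing $\nu_0$ large proves (21).

**Step 4: the fractional moment.** We have $\frac d{d\sigma}\log\mathbf Q^0[e^{\sigma A_s}]=\mathbf Q^\sigma[A_s]$. Integrating (21) and applying Markov's inequality gives
$$\mathbf Q^0(A_s>\epsilon s)\le e^{-\epsilon\mu s/2}.$$

Write
$$E^\omega[N_t\mid\mathcal F_s]/m_t=\langle Z_s,m(t-s,\cdot)\rangle/m_t=Y_1+Y_2,$$
where $Y_1$ is the contribution of particles whose ancestral paths have $A_s>\epsilon s$. By the many-to-one formula, $E^\omega Y_1=\mathbf Q^0(A_s>\epsilon s)$.

By (6) and (20), a particle at $y$ contributes at most $Ce^{-(b-\delta)s+\kappa|y|}$. Along the paths counted by $Y_2$, we have $\int_0^s\beta\le(\beta_1+v\epsilon)s$. Subadditivity of $x\mapsto x^q$ and the many-to-one formula give
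$$E^\omega Y_2^q\le Ce^{(\beta_1+v\epsilon-q(b-\delta))s}\,\mathbf E_0e^{q\kappa|X_s|}\le e^{-cs}.$$
The last inequality uses (18), $\delta\to0$, and $\mathbf E_0e^{q\kappa|X_s|}=e^{q^2\kappa^2s/2+o(s)}$.

Finally, Jensen's inequality gives
$$E^\omega(N_t/m_t)^q\le(E^\omega Y_1)^q+E^\omega Y_2^q\le2e^{-c\mu\ell}.\qquad∎$$

### 7.3. Conclusion

Under the hypotheses of Proposition 8, Markov's inequality gives
$$P^\omega\big(N_t/m_t>e^{-c\mu\ell/2}\big)\le2e^{-c\mu\ell/2}.\tag{26}$$

For the first assertion of (C), fix $0<\gamma<\gamma_1<\gamma_2<1$. Take $\ell=\lceil t^{\gamma_1}\rceil$ and $\ell'=t^{\gamma_2}$. By (10), $\mu\asymp(\log t)^{-2/d}$, so (26) applies for all large $t$. Borel–Cantelli along the integers, followed by interpolation, gives $N_t/m_t\le e^{-t^\gamma}$ eventually.

For the second assertion, (10) gives
$$\sum_{i\ge n}(\lambda_{2^i}-\lambda_{2^{i+1}})=\lambda_{2^n}\sim c_*(n\log2)^{-2/d}.$$
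Hence, for a small constant $c_1>0$, infinitely many $n$ satisfy
$$\lambda_{2^n}-\lambda_{2^{n+1}}\ge3c_1n^{-1-2/d}.$$
This set of $n$ depends only on $\omega$. For such $n$, take
$$\ell=2^n,\qquad\ell'=2^{n+1},\qquad t_n=\big\lceil M2^{n+1}n^{1+2/d}/c_1\big\rceil.$$
Since $1+2/d<7/2$, Proposition 8 applies for large $n$. Moreover,
$$\mu\ell\ge c_12^nn^{-1-2/d}\ge c'\,t_n(\log t_n)^{-2-4/d}.$$
By (26) and Borel–Cantelli, almost surely
$$\log\frac{N_{t_n}}{m_{t_n}}\le-c''\frac{t_n}{(\log t_n)^{2+4/d}}$$
for all large $n$ in this set. This proves (C) and completes the proof of the Theorem. ∎

## References

[E] J. Engländer, *Quenched law of large numbers for branching Brownian motion in a random medium*, Ann. Inst. H. Poincaré Probab. Statist. 44 (2008).

[F] H. Finner, *A generalization of Hölder's inequality and some probability inequalities*, Ann. Probab. 20 (1992).

[Ö] M. Öz, *Branching Brownian motion in an expanding ball and application to the mild obstacle problem*, arXiv (2021).

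[S1] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media*, Springer, 1998.

[S2] A.-S. Sznitman, *Crossing velocities and random lattice animals*, Ann. Probab. 23 (1995).
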